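\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\adj}{\mathop{\mathrm{adj}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\large All Charges of BPS Diagonal Fluxes on D6-branes}

\textbf{\large and BPS Torons for the D0-D6 System}

\vspace{1cm}

\textbf{Abstract}
\end{center}
We give a necessary and sufficient condition for D6, D4, D2, and D0-brane charges to be carried by BPS diagonal constant fluxes on D6-branes wrapped on $T^2\times T^2\times T^2$. If multiplicities are treated as real numbers, four stacks of D6-branes always suffice, and four is optimal. At rational moduli we also determine which charges have a multiple carried by quantized fluxes. A D0-D6-brane system in a B field has the charges of a BPS constant flux solution exactly when the B field lies beyond the D0-D6 supersymmetric locus. We construct these solutions for every ratio of the two charges, and give an example with the smallest possible gauge group, U(4).

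\newpage

\section{Introduction}
Lower dimensional D-branes localized on D6-branes can be unstable in a B field. If such a system ends in a BPS state, that state has the same Ramond-Ramond charges. On $T^6$ the simplest candidates are torons \cite{thooft}, which are constant fluxes of the U(N) gauge theory on the D6-branes.

Sato \cite{sato} constructed 1/8, 1/4, and 1/2 BPS torons with diagonal fluxes $\mathcal F_{12},\mathcal F_{34},\mathcal F_{56}$, under the extra condition $|\mathcal F_{12}|=|\mathcal F_{34}|=|\mathcal F_{56}|$ on each brane. They match the charges of certain D0-D2-D6 systems but of no D0-D6 system. He asked whether D0-D6 charges can be obtained without the extra condition, and what happens for off-diagonal fluxes.

The D0-D6 system has been studied in several other ways. It is supersymmetric on a codimension one locus of B fields \cite{chen,park,witten}, and Witten found a BPS bound state just beyond this locus \cite{witten}. The bound state was interpreted as a curved supersymmetric cycle in \cite{bbh}, and as a two-centered supergravity solution in \cite{dm,castro}. The known constant fluxes with D0-D6 charges are Taylor's U(4) solution \cite{taylor} and its extension to non-zero B field \cite{gls}, which break supersymmetry. For general charges, necessary inequalities are known for supersymmetric line bundles \cite{cxy} and for stable objects on abelian threefolds \cite{bms,hs}. They do not decide whether a given charge is carried by constant fluxes on D6-branes without anti-branes. We know of no earlier solution of this problem.

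We solve it for Sato's ansatz, with the extra condition removed and the B field arbitrary. In section 2 we state the problem. In section 3 we describe the convex geometry of the BPS condition. In section 4 we prove the criterion, show that four stacks suffice, and impose flux quantization. In section 5 we construct the D0-D6 solutions, and reduce the criterion to closed form for isotropic D0-D2-D6 systems. In the appendix we prove that the range of B fields found for the D0-D6 system cannot be enlarged by any covariantly constant flux, diagonal or not.

\section{BPS Condition, Brane Charges, and Torons of N D6 Systems}
As in \cite{sato}, we use the Dirac-Born-Infeld (DBI) description of commuting fluxes $\mathcal F=B+2\pi\alpha'F$. The $N$ D6-branes form stacks. The $a$-th stack has $N_a$ branes and fluxes $f^a=(\mathcal F^a_{12},\mathcal F^a_{34},\mathcal F^a_{56})$. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. The D6, D4, D2, and D0-brane charges, including those induced by $B$, are
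\begin{equation}
Q=(N;Q_l;Q_{jk};Q_{123})=\sum_aN_a\gamma(f^a),\qquad
\gamma(f)=(1;f_l;f_jf_k;f_1f_2f_3). \label{charge}
\end{equation}
The four central charges are the linear functions of $Q$ defined by
\[
Z_0(\gamma(f))=\prod_l(1+if_l),\qquad Z_l(\gamma(f))=(1+if_l)(1-if_j)(1-if_k).
\]
They determine $Q$. In units of the D6-brane mass, the DBI energy is $\sum_aN_a|Z_0(\gamma(f^a))|$. It is at least $|Z_0(Q)|$, with equality if and only if
\begin{equation}
\Theta(f^a)\equiv\sum_l\arctan f^a_l=\theta\pmod{2\pi}\quad\mbox{for all }a,
\qquad\theta=\arg Z_0(Q). \label{bps}
\end{equation}
This is the first of the four BPS conditions of \cite{sato}, obtained there from branes at angles \cite{bdl}. The other three follow by reversing two of the three fluxes, so it is enough to study (\ref{bps}). A solution saturates the energy bound, and we impose no further stability condition.

We call $Q$ \emph{admissible} if it is a finite sum (\ref{charge}) with real $N_a>0$ satisfying (\ref{bps}). This requires $N>0$ and $Z_0(Q)\neq0$, which we assume.

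A stack of $d_1d_2d_3$ branes with twisted boundary conditions \cite{thooft} can carry the fluxes
\begin{equation}
f_l=b_l+\epsilon_l\frac{n_l}{d_l},\qquad\epsilon_l=\frac{4\pi^2\alpha'}{A_l},\qquad n_l\in\mathbb Z. \label{quant}
\end{equation}
Here $b=(B_{12},B_{34},B_{56})$, and $A_l$ is the area of the $l$-th torus. We call the moduli \emph{rational} if all $b_l$ and $\epsilon_l$ are. At rational moduli, any solution with rational $f^a$ and $N_a$ becomes a quantized toron after all $N_a$ are multiplied by a suitable integer.

\section{Central Charge Matrix, Pairs of Stacks, D4-brane Limits}
Fix $\theta$, and put $c=\cos\theta$, $s=\sin\theta$. Let $V$ be the seven dimensional space of charges for which $E=e^{-i\theta}Z_0$ is real. For $Q\in V$ define a Hermitian $3\times3$ matrix $C(Q)$ by
\begin{equation}
C_{ll}=E,\qquad C_{jk}=e^{i\theta/3}Z_l . \label{C}
\end{equation}
This identifies $V$ with the Hermitian matrices whose diagonal entries are equal.

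The charges $\bigotimes_l(\cos\phi_l,\sin\phi_l)$ with $\sum_l\phi_l=\theta$ (mod $2\pi$) form a two-torus $T\subset V$. On $T$ we have $E=1$ and $C_{jk}=\kappa e^{2i\phi_l}$, where $\kappa=e^{-2i\theta/3}$. Hence $T$ consists exactly of the matrices $C=ww^\dagger$ with $|w_1|=|w_2|=|w_3|=1$.

The D6-brane charge on $T$ is $N=\prod_l\cos\phi_l$. The open region $S$ where $N>0$ consists of positive multiples of the allowed stacks $\gamma(f)$, with $f_l=\tan\phi_l$. The set $T_0$ where $N=0$ is the union of the three circles $\cos\phi_l=0$. Its points are D4-branes with flux and their limits. Since $N$ changes sign across each circle, the closure of $S$ is $S\cup T_0$.

Let $K$ and $K_0$ be the convex cones generated by $S$ and $T_0$. The admissible charges of phase $\theta$ are the non-zero elements of $K$, and the closure $\overline K$ is generated by $S\cup T_0$. We write $K_0^\circ$ for the interior of $K_0$ in the hyperplane $N=0$ of $V$.

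For $c\neq0$ it is convenient to use $R=LCL^\dagger$, where $(Lw)_l=(w_j+\kappa w_k)/2$ and $|\det L|=|c|/4$. On $T$ we have $(Lw)_l=w_je^{-i\phi_l}\cos\phi_l$. Since $T$ spans $V$, this gives
\begin{equation}
R_{ll}=D_l\equiv c(N-Q_{jk})+s(Q_j+Q_k),\qquad R_{jk}=e^{i\theta/3}(N-iQ_l). \label{R}
\end{equation}
In particular $D_l=\cos^2\phi_l$ on $T$. For $c=0$ we put $R=C/4$ instead. In both cases $R\ge0$ is equivalent to $C\geq0$. We also define
\[
\Delta_l=\frac{Q_jQ_k}{N}-Q_{jk},\qquad g(Q)=\Delta_1\Delta_2\Delta_3 .
\]
We need four facts.

\medskip
(i) \emph{Let $Q$ lie in the convex cone over a circle $\phi_l=\mathrm{const}$, with $N>0$. Then $Q$ is a sum of at most two allowed stacks. Also $Q\in N\gamma(f)+K_0$ for some allowed $f$.}

The circle bounds a flat disc in $V$, and we may assume that $Q$ lies in the disc. For the first claim, take a chord through $Q$ along which $N$ is constant. For the second, take the chord through $Q$ which starts at the point $\cos\phi_j=0$.

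\medskip
(ii) \emph{Let $N>0$, $C(Q)\geq0$, and $\det C(Q)=0$. Then $g(Q)<0$ if and only if $Q$ is a sum of two allowed stacks which differ in all three fluxes. If $g(Q)=0$, then $Q\in N\gamma(f)+K_0$ for some allowed $f$.}

We start from a known property of $3\times3$ correlation matrices (see \cite{dj}). The matrix $C/E$ is the Gram matrix of three unit vectors in $\mathbb C^2$. They give three points of the Bloch sphere, which lie on a circle. In the basis given by the axis of that circle, the three vectors have components of the same moduli. Expanding in this basis writes $Q$ as a non-negative combination of two points of $T$.

If one of the two points has $\cos\phi_l=0$, then $\Delta_l=0$ and $Q\in N\gamma(f)+K_0$. Otherwise $Q=N_1\gamma(f)+N_2\gamma(f')$, where one coefficient may be negative, and
\[
\Delta_l=-\frac{N_1N_2}{N}(f_j-f'_j)(f_k-f'_k),\qquad
g=-\Big(\frac{N_1N_2}{N}\Big)^3\prod_l(f_l-f_l')^2 .
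\]
This proves the first claim. If $g=0$, either there is only one stack or the two points share a flux, and (i) applies.

\medskip
(iii) \emph{Let $\ell\neq0$ be a linear function on $V$ which is non-negative on $S$ and vanishes at two distinct points of $S$. Then either its zeros in $T$ form a circle $\phi_l=\mathrm{const}$, or they are just the two points, and these differ in all three fluxes.}

Write $\ell=\tr(HC)$. The Hermitian matrix $H$ is defined up to a real traceless diagonal matrix. Both zeros $w,w'$ are stationary points of $\ell$ on $T$. So $Hw$ is obtained from $w$ by acting with such a diagonal matrix, and similarly for $w'$. We may therefore choose $H$ so that $Hw=0$ and $Hw'=Xw'$, with $X$ real, diagonal, and traceless. By a change of phases we take $w=(1,1,1)$. Then $w^\dagger Hw'=0$ gives $\sum_lX_lw'_l=0$.

If the $w'_l$ are distinct, they are not collinear, so $X=0$. Otherwise we may take $w'=(1,1,z')$ with $z'\ne1$, and then $X=\diag(x,-x,0)$. For $w''=(1,1,z)$ with $|z|=1$ we find
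\[
Hw''=\beta\,(x,-x,0),\qquad\beta=\frac{z-1}{z'-1}.
\]
Thus $\ell$ vanishes at $w''$, and its derivative with respect to the phase of $w''_1$ is $2x\,\mathrm{Im}\,\beta$. For $z\neq1$ near 1, the point $w''$ lies in $S$ and $\mathrm{Im}\,\beta\neq0$. Since $\ell\ge0$ on $S$, again $X=0$.

So $H$ has rank one, and the zeros are the solutions of a single equation $\sum_lu_lw_l=0$. If one $u_l$ vanishes, they form a circle $\phi_l=\mathrm{const}$. If none does, the equation describes a triangle with given sides. It has at most two solutions up to a phase, and any one ratio $w_j/w_k$ determines the solution.

\medskip
(iv) \emph{A charge $P\in V$ with $N=0$ lies in $K_0^\circ$ if and only if}
\begin{align}
c\neq0:\quad& M(P)\equiv\begin{pmatrix}D_1(P)&-|P_3|&-|P_2|\\-|P_3|&D_2(P)&-|P_1|\\-|P_2|&-|P_1|&D_3(P)\end{pmatrix}
\mbox{ is positive definite}, \label{M}\\
c=0:\quad& sP_l>0\mbox{ for all }l,\quad s\sum_l\big(P_{123}P_jP_k+P_lP_{jk}^2\big)<0. \label{M0}
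\end{align}
\emph{If also $P_1P_2P_3\neq0$, then $P$ is a positive combination of three points, one from each circle of $T_0$. The map from their three weights and three positions to $P$ has non-zero Jacobian.}

For $c\ne0$, the $D_l$ and $P_l$ are coordinates on the hyperplane $N=0$. On the circle $\phi_l=\pi/2$ the only non-zero ones are
\[
(D_j,D_k,P_l)=(\cos^2\phi_j,\ \cos^2\phi_k,\ \cos\phi_j\cos\phi_k),
\]
and the ratio $\cos\phi_j:\cos\phi_k$ takes all values. So $K_0$ is the cone of sums of positive semidefinite $2\times2$ blocks, which was described in \cite{boman}. For such a sum, $v^TMv\ge0$ whenever all $v_l\ge0$, and hence $M\geq0$.

Conversely, let $M>0$ and $a_l=|P_l|>0$. We need $t_l>0$ such that $D_j=a_lt_l+a_k/t_k$. The lowest eigenvector $v$ of $M$ has positive entries, and $t_l=v_k/v_j$ satisfies $D_j>a_lt_l+a_k/t_k$. Starting there, the iteration $t_l\mapsto(D_j-a_k/t_k)/a_l$ is increasing and bounded, so it converges to a solution. The Jacobian with respect to the $t_l$ is $a_1a_2a_3(1-(t_1t_2t_3)^{-2})$. It is non-zero, because $t_1t_2t_3=1$ would give a null vector of $M$. Taking the closure, we get $K_0=\{M\geq0\}$, whose interior is (\ref{M}).

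For $c=0$ we may take $s=1$, by reversing all fluxes if necessary. The $l$-th circle consists of the rays $(P_l,P_{lj},P_{kl},P_{123})\propto(1,t_l,-t_l,-t_l^2)$ and their limit $(0,0,0,-1)$. So we must solve
\[
P_{jk}=t_jP_j-t_kP_k,\qquad -P_{123}=\sum_lP_lt_l^2 .
\]
Since $\sum P_{jk}=0$, the first equations define a line. On it $\sum P_lt_l^2$ is a quadratic function with minimum $\sum P_lP_{jk}^2/\sum P_jP_k$. This gives (\ref{M0}). Under (\ref{M0}) the roots are simple, so the Jacobian is non-zero.

\section{Criterion for BPS Charges, Number of Stacks, Flux Quantization}
Given $Q$, put $\theta=\arg Z_0(Q)$, and let $\lambda$ be the lowest eigenvalue of $R(Q)$. Let $I\in V$ be the charge for which $R(I)$ is the unit matrix. It has no D6-brane charge. For $c\neq0$ it has $I_l=0$ and $I_{jk}=-1/c$. For $c=0$ it has $I_l=-I_{123}=s$ and $I_{jk}=0$. By (iv), $I\in K_0^\circ$. Our main result is the following.

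\medskip
\emph{The charge $Q$ is admissible if and only if at least one of three conditions holds.}
\begin{itemize}
\item[(A)] \emph{$\lambda\geq0$ and $g(Q-\lambda I)<0$. For $c\neq0$ the latter reads $\prod_l(\Delta_l-\lambda/c)<0$.}
\item[(B)] \emph{For some $f$ with $\Theta(f)=\theta$ (mod $2\pi$), the charge $P=Q-N\gamma(f)$ satisfies (\ref{M}), or (\ref{M0}) when $c=0$.}
\item[(C)] \emph{For some $l$, the vector $(Q_l,Q_{lj},Q_{kl},Q_{123})$ is a multiple of $(N,Q_j,Q_k,Q_{jk})$, and $\Delta_l\geq0$.}
\end{itemize}
\emph{Every admissible charge is carried by at most four stacks.}
\medskip

First we interpret (C). Let $f_l$ be the constant of proportionality. The proportionality says that $Q$ lies in the span of the circle $\tan\phi_l=f_l$. In this span the cone over the circle is $|Z_j|\leq E$, and $E^2-|Z_j|^2=4N(1+f_l^2)\Delta_l$. So (C) says exactly that $Q$ lies in this cone. These are the 1/4 and 1/2 BPS charges, and by (i) two stacks suffice for them.

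Next we prove necessity. Let $Q$ be admissible. If $Q$ is on the boundary of $\overline K$, a supporting linear function vanishes on all of its stacks. By (iii), either the stacks lie on one circle, which gives (C), or there are two of them and they differ in all fluxes. The latter gives (A) with $\lambda=0$, by (ii).

If $Q$ is in the interior, let $t>0$ be the largest number such that $Q'=Q-tI\in\overline K$. It is finite, because $R\ge0$ on $\overline K$. Then $Q'$ is a positive combination of points of $S\cup T_0$, on all of which a supporting function vanishes. At least one of them is in $S$, because $N>0$. By (iii) there are three possibilities.
\begin{itemize}
\item Exactly one point is in $S$. Then $Q'\in N\gamma(f)+K_0$, and adding $tI$ gives (B).
\item All the points lie on one circle. Then (i) again gives $Q'\in N\gamma(f)+K_0$, and so (B).
\item $Q'$ is a sum of two stacks which differ in all fluxes. Then $t=\lambda$, and (A) holds by (ii).
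\end{itemize}

Now we prove sufficiency, with at most four stacks. Assume (B). The condition is open in $f$, so we may arrange $P_1P_2P_3\neq0$. By (iv), $Q$ is a positive combination of $\gamma(f)$ and three points of $T_0$, each lying on only one of the circles. The map from the four weights and three positions to $V$ has non-zero Jacobian. Push the three points slightly into $S$. By the implicit function theorem, the weights and positions can be readjusted so that the sum is still $Q$. This gives four allowed stacks.

Assume (A). If $\lambda=0$, then (ii) gives two stacks. So let $\lambda>0$, and suppose that (B) fails. For $P\neq0$ with $C(P)\geq0$, let $t(P)>0$ be the largest number such that $C(Q-tP)\geq0$. Put $G(P)=g(Q-t(P)P)$. This function is continuous near $K_0\setminus\{0\}$, and $G(I)<0$. By (ii), a zero of $G$ in $K_0^\circ$ would imply (B). Hence $G\leq0$ on $K_0\setminus\{0\}$.

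Some $\Delta_l(Q)$ is non-zero. Otherwise $Q$ has the form (\ref{06}) below, and the algebraic identity (\ref{det}) of the appendix shows that $\lambda>0$ requires $c<0$. Then $\prod_l(\Delta_l-\lambda/c)>0$, contrary to (A).

For this $l$, let $P$ run over the three dimensional cone over the circle $\cos\phi_l=0$. Then $\Delta_l(Q-P)$ is a non-zero constant, while $\Delta_j(Q-P)$ and $\Delta_k(Q-P)$ are non-constant affine functions of $P$. The points $t(P)P$ fill an open piece of the surface $\det C(Q-P)=0$. Because the matrices $C(P)$ are supported on a fixed two dimensional subspace, this surface is a quadric, whose quadratic part is the non-degenerate form defining the cone. It contains no piece of a plane. Therefore $G(P)<0$ for some $P$.

This $P$ is a non-negative combination of two points of the circle. Push them slightly into $S$, obtaining $\tilde P$ with $G(\tilde P)<0$. By (ii), $Q-t(\tilde P)\tilde P$ is a sum of two allowed stacks. So $Q$ is a sum of at most four, and the proof is complete. We will see in section 5 that three stacks are not always enough.

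Finally we impose flux quantization. At rational moduli, a quantized charge $Q$ is a rational vector.

\medskip
\emph{At rational moduli, every admissible rational $Q$ has a positive multiple which is carried by a quantized BPS toron with at most seven stacks, with one possible exception. The exception is (A) with $\lambda=0$. There the two stacks are unique, and such a toron exists exactly when their fluxes are rational.}
\medskip

Indeed, (\ref{bps}) is locally the equation $\mathrm{Im}\,[\overline{Z_0(Q)}\prod_l(1+if_l)]=0$. It has rational coefficients and is linear in each $f_l$, with a coefficient proportional to $D_l>0$. So the stacks with rational fluxes are dense in $S$.

Condition (B), and condition (A) with $\lambda>0$, are open in $V$. In these cases $Q$ is interior to a cone spanned by finitely many stacks, and we can move these stacks to rational ones. By Carath\'eodory's theorem, $Q$ is a positive combination of at most seven of them which are linearly independent. The coefficients are then rational. In case (C) the same argument applies within the span of the circle if $\Delta_l>0$, and $Q$ is a single rational stack if $\Delta_l=0$. In the exceptional case, uniqueness follows by applying (iii) to $\ell=u^\dagger Cu$, where $u$ is a null vector of $C(Q)$.

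\section{Solutions for D0-D6 and D0-D2-D6 Systems}
A system of $N$ D6-branes and localized D0-branes in a B field has the charge
\begin{equation}
Q=N\gamma(b)-q\,e,\qquad e=(0;0;0;1),\qquad Z_0=N\prod_l(1+ib_l)+iq. \label{06}
\end{equation}
Here $|q|\ne0$ is $\epsilon_1\epsilon_2\epsilon_3$ times the number of D0-branes, and the sign of $q$ is their orientation. For this system the answer is the following.

\medskip
\emph{The charge (\ref{06}) is carried by BPS constant fluxes on D6-branes, with real multiplicities, if and only if}
\begin{equation}
\sum_l\nu_l\arctan b_l>\frac\pi2\quad\mbox{for some signs }\nu_l\mbox{ with }\nu_1\nu_2\nu_3=\mathrm{sign}\,q. \label{wall}
\end{equation}
\emph{The least number of stacks is then exactly four. At rational moduli, a multiple of $Q$ is carried by a quantized toron with four stacks.}
\medskip

Condition (\ref{wall}) is the condition $\sum v_i>1/2$ of \cite{witten}, and it does not depend on $|q|/N$. Its necessity, and the need for four stacks, are proved in the appendix. Here we construct the solutions. The construction is a discrete analogue of Lawlor's neck \cite{lawlor}.

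By reversing fluxes we may assume $q>0$ and $\Theta(b)>\pi/2$. Then $Z_0$ lies in the left half plane, and we can take $\pi/2<\theta<\Theta(b)$. Choose $v=(v_1,v_2,v_3)$ with all $v_l>0$, and numbers $0<p<r$, such that
\begin{equation}
\Theta(b-v)=\theta,\qquad pr\,v_1v_2v_3=q/N .
\end{equation}
For $a=0,1,2,3$, let $h^a$ be the flux whose first $a$ components are those of $b+rv$ and whose other components are those of $b+pv$. Put
\[
Y(f)=\mathrm{Im}\Big[e^{-i\theta}\prod_l(1+if_l)\Big],\qquad Y_a=Y(h^a).
\]
The four stacks are
\begin{align}
f^0&=b-v,&N_0&=\frac{Npr}{(1+p)(1+r)},\nonumber\\
f^a&=\frac{Y_ah^{a-1}-Y_{a-1}h^a}{Y_a-Y_{a-1}},&
N_a&=\frac{NrY_0}{(1+p)(r-p)}\Big(\frac1{Y_{a-1}}-\frac1{Y_a}\Big), \label{sol}
\end{align}
where $a=1,2,3$ in the second line.

We first check positivity and supersymmetry. Wherever $\Theta(f)>\theta$, we have $Y(f)>0$, because $\Theta-\theta<\pi$. There the angles $\phi_l=\arctan f_l$ also satisfy
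\begin{equation}
\theta-\frac\pi2<\phi_j+\phi_k<\pi<\theta+\frac\pi2 . \label{pair}
\end{equation}
So $\partial Y/\partial f_l$, which is a positive multiple of $\cos(\phi_j+\phi_k-\theta)$, is positive. It follows that $0<Y_0<Y_1<Y_2<Y_3$, and all $N_a$ are positive.

The fluxes $h^{a-1}$, $h^a$, and $f^a$ differ in only one component, and $Y$ is affine in that component. Hence $Y(f^a)=0$. Applying (\ref{pair}) to the other two components gives $|\Theta(f^a)-\theta|<\pi$. Therefore $\Theta(f^a)=\theta$.

We next check the charges. The vector $\gamma(b+tv)$ is a cubic polynomial in $t$ with leading coefficient $v_1v_2v_3\,e$. Interpolating at $t=-1,p,r$ and setting $t=0$ gives
\[
Q=N_0\gamma(f^0)+\frac{Nr}{(1+p)(r-p)}\gamma(h^0)-\frac{Np}{(1+r)(r-p)}\gamma(h^3).
\]
Both $Q$ and $\gamma(f^0)$ lie in $V$. So the sum of the last two terms also lies in $V$, and it must equal
\[
\frac{NrY_0}{(1+p)(r-p)}\sum_{a=1}^3\Big(\frac{\gamma(h^{a-1})}{Y_{a-1}}-\frac{\gamma(h^a)}{Y_a}\Big)=\sum_{a=1}^3N_a\gamma(f^a).
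\]
This proves (\ref{charge}). At rational moduli we can choose $v,p,r$ rational. The ratios of the $Y_a$ are then rational, and so is the whole solution (\ref{sol}).

By (\ref{det}), $C(Q)$ is positive definite, so $|Z_l|<|Z_0|$ and the solutions are exactly 1/8 BPS. With $\rho=\prod_l\sqrt{1+b_l^2}$, the localized system has energy $N\rho+q$, and
\begin{equation}
(N\rho+q)^2-|Z_0|^2=2N\rho q\,\big(1-\sin\Theta(b)\big)>0 .
\end{equation}
Thus the decay to (\ref{sol}) conserves all charges and lowers the energy.

The gauge group can be as small as U(4). Put $u=\sqrt{3/5}$, take $b_l=11u$ and $\epsilon_l=4u$, and use the integer fluxes
\begin{equation}
\begin{split}
n_1&=\diag(-3,5,-1,-1),\\ n_2&=\diag(-3,-1,5,-1),\\ n_3&=\diag(-3,-1,-1,5).
\end{split}
\end{equation}
They satisfy $\tr n_l=\tr n_jn_k=0$ and $\tr n_1n_2n_3=-12$. These are the charges of four D6-branes and twelve D0-branes. The first brane has $f=(-u,-u,-u)$, and the others have the permutations of $(31u,7u,7u)$. Since
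\[
(1-iu)^3=-\tfrac45(1+3iu),\qquad(1+31iu)(1+7iu)^2=-\tfrac{1444}5(1+3iu),
\]
condition (\ref{bps}) holds. This is a supersymmetric counterpart of Taylor's solution \cite{taylor}. Unlike in (\ref{sol}), the angle sums of the branes here agree only modulo $2\pi$.

Let us turn to isotropic D0-D2-D6 systems, which include the U(3) example of \cite{sato}. They have $Q_l=Nm$ and $Q_{jk}=N\mu$, and the D0-brane charge enters through $\theta$. We assume $c\neq0$. Equation (\ref{bps}) has one solution $f=(\tau,\tau,\tau)$ if $c>0$, and two such solutions $\tau_-<\tau_+$ if $c<0$. Put
\[
W(\tau)=2s(m-\tau)-c(\mu-\tau^2).
\]
\emph{Apart from these single stacks, the admissible isotropic charges are exactly those with}
\begin{align}
c>0:\quad&W(\tau)>2|m-\tau|,\label{iso1}\\
c<0:\quad&W(\tau_+)>2(m-\tau_+),\qquad W(\tau_-)>2(\tau_--m),\nonumber\\
&\mu-(\tau_++\tau_-)m+\tau_+\tau_-\geq0. \label{iso2}
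\end{align}

For $f=(\tau,\tau,\tau)$, condition (B) is the wedge $W(\tau)>2|m-\tau|$. The region (\ref{iso2}) consists of the convex hull of the two wedges and the open segment between their tips. This proves sufficiency.

For necessity, note that $R$ is a circulant matrix. Its eigenvalues are $N$ times affine functions of $(m,\mu)$, in which $\mu$ has coefficient $-c$. For $c<0$, one of them vanishes on both rank one matrices belonging to $\tau_\pm$. Its non-negativity is the last inequality in (\ref{iso2}).

For the other inequalities we use the variables $x_l=s-cf_l$, a form of the shift used in \cite{pingali}. An allowed stack satisfies
\[
x_1x_2x_3-\sum_lx_l+2s=c^2Y=0,\qquad (1-x_jx_k)/c=D_l>0 .
\]
For $\nu=\pm1$ put $y_l=\nu x_l-1$, so that $y_1y_2y_3+\sum y_jy_k=2-2\nu s$. Let $y_*$ be the value of $y_l$ at $\tau$, where $\tau=\tau_\nu$ if $c<0$. Averaging over the stacks with weights $N_a/N$ gives
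\begin{equation}
W(\tau)-2\nu(m-\tau)=\frac1{3c}\big\langle y_1y_2y_3-y_*^3\big\rangle . \label{avg}
\end{equation}
Write $\sigma=|y_1y_2y_3|^{1/3}$.

If $c<0$, then $y_*>0$. When $y_1y_2y_3>0$, the conditions $x_jx_k>1$ force all $y_l>0$. The inequality of arithmetic and geometric means gives $\sigma^3+3\sigma^2\leq2-2\nu s$, and so $\sigma\leq y_*$.

If $c>0$, then $-2<y_*<0$. When $y_1y_2y_3<0$, the conditions $x_jx_k<1$ force all $y_l<0$. Now $3\sigma^2-\sigma^3\leq2-2\nu s<4$, which excludes $\sigma=2$. For $c>0$ the region $S$ is connected, so $\sigma<2$, and therefore $\sigma\leq|y_*|$.

In both cases every stack other than $(\tau,\tau,\tau)$ makes a positive contribution to (\ref{avg}). This proves (\ref{iso1}) and (\ref{iso2}).

\section{Conclusion}
Conditions (A), (B), and (C) describe all charges of BPS diagonal constant fluxes on D6-branes, for any B field. Four stacks always suffice, and the D0-D6 system needs all four. That system has BPS constant flux final states in the whole region (\ref{wall}) and nowhere else. This answers the question of \cite{sato}.

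Condition (B) still involves a choice of two parameters, which we have eliminated for D0-D6 charges and for isotropic charges. The general statements on quantized fluxes hold at rational moduli and up to a multiple of the charge. Components of the flux other than $\mathcal F_{12},\mathcal F_{34},\mathcal F_{56}$ are treated completely only for the D0-D6 system. Finally, we have compared charges and energies, and have not followed the decay in time.

\vspace{1cm}

\noindent\textbf{\large Appendix}

\vspace{5mm}

Here we show that any covariantly constant BPS flux with the charge (\ref{06}) satisfies (\ref{wall}) and has at least four stacks. The components of such a flux commute, since $[F_{\mu\nu},F_{\rho\sigma}]\propto[D_\mu,D_\nu]F_{\rho\sigma}=0$. So the branes again form stacks, now with arbitrary constant two-forms $\mathcal F^a$.

Let $e^{\mathcal F}$ act by Clifford multiplication on the spinor $\mathbf 4$ of Spin(6). Skew-diagonalizing $\mathcal F^a$ shows that it acts as $\rho_a\Lambda_a$. Here $\rho_a=\sqrt{\det(1+\mathcal F^a)}$, and $\Lambda_a\in\mathrm{SU}(4)$ lifts the rotation given by the Cayley transform of $\mathcal F^a$. Supersymmetry means that $\Lambda_a\varepsilon$ is independent of $a$ for some spinor $\varepsilon\neq0$ \cite{bdl,witten}. The matrix $\sum N_a\rho_a\Lambda_a$ then has operator norm $E=\sum N_a\rho_a$.

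This matrix depends only on the total charge, and it equals $\diag(Z_0,Z_1,Z_2,Z_3)$. After reversing two fluxes if necessary, $Z_0=Ee^{i\theta}$. This forces
\[
\Lambda_a=\diag(e^{i\theta},U_a),\qquad U_a\in\mathrm U(3),\qquad\det U_a=e^{-i\theta}.
\]
In particular each $\mathcal F^a$ commutes with the complex structure, and can be regarded as a Hermitian $3\times3$ matrix. Its D4, D2, and D0-brane charges are $\mathcal F^a$, $\adj\mathcal F^a$, and $\det\mathcal F^a$, and its central charge is $\det(1+i\mathcal F^a)$.

We claim that $C(Q)\geq0$ still holds. The argument is the torus lemma of calibrated geometry \cite{dh,morgan}. For a fixed vector $z$, a stack contributes to $z^\dagger Cz$ a positive multiple of $|z|^2+\mathrm{Re}\tr(AU_a)$, where $A$ is diagonal. Minimize this over unitary $U$ with $\det U=e^{-i\theta}$. At a minimum the anti-Hermitian part of $AU$ is a scalar. So $AU$ is normal, and $U$ commutes with $A^\dagger A$. If the $|A_{ll}|$ are distinct, $U$ is diagonal. By continuity, the minimum is attained at a diagonal $U$ for every $A$. A diagonal $U$ is a point of $T$, where $C\geq0$. This proves the claim.

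Suppose $c\neq0$. Put $\beta_l=\arctan b_l$ and $\delta=\Theta(b)-\theta$. The definition of $\theta$ gives $N\rho\sin\delta=-qc$. Divide the entry of (\ref{R}) in row $j$ and column $j'$ by $N\rho\cos\beta_j\cos\beta_{j'}$. The resulting matrix has
\[
R'_{ll}=\cos\delta+b_l\sin\delta,\qquad R'_{jk}=e^{i(\theta/3-\beta_l)},
\]
and its determinant is
\[
\prod_lR'_{ll}-\sum_lR'_{ll}+2\cos\delta=-\rho c\sin^2\delta .
\]
Hence $\det R=-Nc^3q^2$, that is,
\begin{equation}
\det C(Q)=-16Ncq^2 . \label{det}
\end{equation}
This identity holds for every charge of the form (\ref{06}) with $Z_0\ne0$, and by continuity also at $c=0$ or $q=0$.

Thus $C\geq0$ requires $c<0$. Since $\mathrm{Re}\,Z_0=N\rho\cos\Theta(b)$, this means $|\Theta(b)|>\pi/2$. After reversing $b$ and $q$ together if necessary, $\Theta(b)>\pi/2$, and so $b_1+b_2>0$. If $q<0$, then $\sin\delta<0$ and $R'_{11}+R'_{22}<2$. This contradicts $R'\geq0$, because $|R'_{12}|=1$. So $q>0$, and (\ref{wall}) holds.

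Suppose $c=0$. Then $B$ and all the $\mathcal F^a$ satisfy $(\tr\mathcal F)^2-\tr\mathcal F^2=2$. This is a two-sheeted hyperboloid for a quadratic form of Lorentzian signature. The $\mathcal F^a$ lie on the same sheet, since they have the same phase, and their average is $B$. By strict convexity all of them equal $B$. This gives $q=0$, a contradiction.

It remains to count the stacks. The matrices $X^a=\mathcal F^a-B$ satisfy
\[
\sum_aN_aX^a=0,\qquad\sum_aN_a\adj X^a=0,\qquad\sum_aN_a\det X^a=-q .
\]
Suppose there are three stacks; fewer can be split into three. The first equation gives $X^a=\xi_aX+\eta_aX'$ for Hermitian $X,X'$, with $\xi,\eta$ orthonormal for the weights $N_a$. The second gives $\adj X=-\adj X'$. Taking determinants, $(\det X)^2=-(\det X')^2$, so both vanish. Then $\tr(X'\adj X)=-3\det X'=0$, and similarly $\tr(X\adj X')=0$. So every $\det X^a$ vanishes, which contradicts $q\neq0$.

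\begin{thebibliography}{99}
\bibitem{thooft} G. 't Hooft, Commun. Math. Phys. 81 (1981) 267.
\bibitem{sato} M. Sato, ``BPS Bound States of D6-branes and Lower Dimensional D-branes,'' hep-th/0101226.
\bibitem{chen} B. Chen, H. Itoyama, T. Matsuo and K. Murakami, hep-th/9910263.
\bibitem{park} M. Mihailescu, I. Y. Park and T. A. Tran, hep-th/0011079.
\bibitem{witten} E. Witten, ``BPS Bound States of D0-D6 and D0-D8 Systems in a B-Field,'' hep-th/0012054.
\bibitem{bbh} R. Blumenhagen, V. Braun and R. Helling, hep-th/0012157.
\bibitem{dm} F. Denef and G. W. Moore, hep-th/0702146.
\bibitem{castro} A. Castro and J. Sim\'on, ``Deconstructing the D0-D6 system,'' arXiv:0903.5523.
\bibitem{taylor} W. Taylor, ``Adhering 0-branes to 6-branes and 8-branes,'' hep-th/9705116.
\bibitem{gls} E. G. Gimon, F. Larsen and J. Sim\'on, arXiv:0903.0719.
\bibitem{cxy} T. C. Collins, D. Xie and S.-T. Yau, arXiv:1712.00893.
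\bibitem{bms} A. Bayer, E. Macr\`\i{} and P. Stellari, Invent. Math. 206 (2016) 869.
\bibitem{hs} F. Haiden and B. Sung, arXiv:2410.08028.
\bibitem{bdl} M. Berkooz, M. R. Douglas and R. G. Leigh, hep-th/9606139.
\bibitem{dj} K. Dykema and K. Juschenko, Math. Scand. 109 (2011) 225.
\bibitem{boman} E. G. Boman, D. Chen, O. Parekh and S. Toledo, Linear Algebra Appl. 405 (2005) 239.
\bibitem{lawlor} G. Lawlor, Invent. Math. 95 (1989) 437.
\bibitem{pingali} V. P. Pingali, arXiv:1910.01870.
\bibitem{dh} J. Dadok and R. Harvey, Duke Math. J. 50 (1983) 1231.
\bibitem{morgan} F. Morgan, Linear Algebra Appl. 66 (1985) 1.
\end{thebibliography}

\end{document}
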